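\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{assumption}[equation]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\SC}{\mathbb{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sg}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cdim}{Cdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\capa}{cap}

\title[Products of the Sierpi\'nski carpet with arbitrary spaces]{Attainment of conformal dimension for products of the Sierpi\'nski carpet with arbitrary spaces}
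\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Anttila and Eriksson-Bique proved that the powers $\SC^k$, $k\ge2$, of the Sierpi\'nski carpet do not attain their conformal dimension, and the case $k=1$ has recently been settled as well. We treat $\SC\times Y$ for an arbitrary compact metric space $Y$. We show that a $Q$-Ahlfors regular metric quasisymmetric to the product metric realizes the conformal dimension if and only if $Y$ has a minimal weak tangent of dimension $Q-\log8/\log3$. In particular, for Ahlfors regular $Y$, the product attains its conformal dimension exactly when $Y$ is minimal. The main step is a Hopf lemma for nonlinear networks on the carpet that holds for arbitrarily large exponents. The corresponding statement for the Sierpi\'nski gasket is false.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
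The \emph{(Ahlfors regular) conformal dimension} $\Cdim X$ measures how far the dimension of a metric space $X$ can be lowered by passing to a quasisymmetric, Ahlfors regular metric. It goes back to Pansu \cite{Pa} and to Bourdon and Pajot \cite{BP}; see \cite{MT} for an account. The \emph{attainment problem} asks whether an optimal metric exists. Bonk and Kleiner tied this problem to Cannon's conjecture, and posed it for the standard Sierpi\'nski carpet $\SC$ \cite[Problem 6.2]{BK}.

Anttila and Eriksson-Bique \cite{AEB} proved that $\SC^k$ does not attain its conformal dimension when $k\ge2$. Their method applies to products of geodesic, self-similar spaces carrying energy forms with equal walk dimensions. They pointed out that $\SC\times[0,1]$ does attain, and they left open the product of $\SC$ with the Menger sponge. Non-attainment for $\SC$ itself was then proved by Chen, Jiao and Qiu \cite{CJQ} and by Wang, Wen and Zhou \cite{WWZ}. Thus the answer for $\SC\times Y$ is negative when $Y$ is a point or a power of $\SC$, and positive when $Y$ is an interval. We identify the property of $Y$ that makes the difference.

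\subsection{Main result}
Let $a:=\log8/\log3$ be the Hausdorff dimension of $\SC$. A complete $Q$-Ahlfors regular space, $Q>0$, is called \emph{minimal} if its conformal dimension is $Q$.

\begin{theorem}\label{thm:main}
Let $Y$ be any non-empty compact metric space, and let $\rho$ be a $Q$-Ahlfors regular metric on $\SC\times Y$ that is quasisymmetric to the product metric. Then $Q=\Cdim(\SC\times Y)$ if and only if $Y$ has a weak tangent that is $(Q-a)$-Ahlfors regular and minimal.

In particular, $\SC\times Y$ does not attain its conformal dimension unless $Y$ has a minimal weak tangent.
\end{theorem}

No connectivity, regularity or self-similarity is required of $Y$. For regular $Y$ the theorem solves the attainment problem completely.

\begin{corollary}\label{cor:main}
Let $Y$ be compact and Ahlfors regular. Then $\SC\times Y$ attains its conformal dimension if and only if $Y$ is minimal. In that case the product metric is an attaining metric.
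\end{corollary}

The choice $Y=\SC^{k-1}$ gives \cite[Theorem 1.1]{AEB}. Taking $Y$ to be a point in Theorem \ref{thm:main} gives the theorem of \cite{CJQ,WWZ}. Neither result is used in our proof.

\subsection{Main techniques}
From \cite{AEB} we take the idea that the measure of an attaining metric should split as a product after a blow-up. We obtain the splitting from an estimate of Hellinger sums, which needs no energy form on $Y$.

The splitting alone does not suffice when $Y$ has few curves, for instance when $Y$ is a Cantor set. One is then left with a $p$-harmonic function on the carpet, $p=Q$, whose energy is governed by a quasisymmetric metric. This is a nonlinear counterpart of the situation studied by Kajino and Murugan \cite{KM}, and $p$ can be arbitrarily large.

To exclude such functions we use the dual networks of Kwapisz \cite{Kw}. The works \cite{CJQ,WWZ} concern the single exponent $p=\Cdim\SC<2$. We share with them the strategy of comparing a conjugate function with its reflection at a point on a hole, and Lemma \ref{lem:var} extends an estimate found in both. Our new tool is a Hopf lemma valid for all $p$ in question, Lemma \ref{lem:hopf}. It does not linearize the equation. Instead, it applies Picone's inequality \cite{AH} in a sublevel set of a reference potential, after showing that this set has many narrow necks.

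\subsection{Sketch of the proof}
Suppose that $\rho$ is an attaining metric. Over long ranges of scales, all annuli in some ball then have discrete $Q$-capacity bounded below. This capacity must come from one of the two factors.

If it comes from $\SC$, the splitting produces a harmonic function as above. By the Hopf lemma, its conjugate decays faster than the reference potential at every triadic point on the side of a hole. That side then has length zero in the associated metric, which is absurd.

So the capacity comes from $Y$. The splitting and the triangle inequality along segments of $\SC$ bound the covering numbers of $Y$ from above, and the capacity bounds them from below. The two bounds match, and a blow-up gives the minimal tangent.

\subsection{Further examples}
By Theorem \ref{thm:main} and Theorem \ref{thm:KL} below, $\SC\times Y$ does not attain its conformal dimension in the following cases.
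\begin{enumerate}
\item $Y$ is uniformly disconnected, for example a self-similar Cantor set of any dimension.
\item $Y$ is a snowflake of any compact metric space.
\item $Y$ is a finite product of non-minimal compact Ahlfors regular spaces. This includes the Menger sponge (see \cite{Ch} for its non-minimality), and answers the question at the end of \cite{AEB}.
\end{enumerate}
The theorem of \cite{AEB} also holds for the Sierpi\'nski gasket. Ours does not: the product of the gasket with a suitable Cantor set attains its conformal dimension (Proposition \ref{prop:gasket}).

\subsection*{Organization of the paper}
Section \ref{sec:pre} collects facts on conformal dimension. Section \ref{sec:net} introduces the networks, and Section \ref{sec:bdry} proves the Hopf lemma. It is applied to harmonic functions in Section \ref{sec:deg}. The main results are proved in Section \ref{sec:non}.

\section{Preliminary}\label{sec:pre}

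\subsection{Metric spaces}
Balls are open, and products carry the $\ell^\infty$-metric. We write $\lesssim$ and $\asymp$ for inequalities up to constants that do not depend on locations and scales. A space with more than one point is \emph{$Q$-Ahlfors regular} if $\mathcal H^Q(B(x,r))\asymp r^Q$ for all radii up to its diameter. A metric $\rho$ is \emph{$\eta$-quasisymmetric} to $d$, where $\eta$ is a homeomorphism of $[0,\infty)$, if $d(x,y)\le t\,d(x,z)$ implies $\rho(x,y)\le\eta(t)\rho(x,z)$.

We use the basic properties of quasisymmetry from \cite{He} freely. Let $(Z,d)$ be uniformly perfect, and let $\rho$ be a $Q$-regular metric quasisymmetric to $d$, with Hausdorff measure $\nu$. Balls always refer to $d$. Then $\nu$ is doubling, and for every ball $B$,
\begin{equation}\label{eq:nu}
\nu(B)\asymp(\diam_\rho B)^Q .
\end{equation}
If $E\subseteq B=B(z,R)$ and $d(E,E')\gtrsim R$, then a truncated $\rho$-distance function gives $F\colon Z\to[0,1]$ with
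\begin{equation}\label{eq:F}
F|_E=1,\qquad F|_{E'}=0,\qquad \Lip_\rho F\lesssim\nu(B)^{-1/Q}.
\end{equation}

\subsection{Conformal dimension}
The number $\Cdim X$ is the infimum of those $Q$ for which some $Q$-regular metric is quasisymmetric to the metric of $X$. It is \emph{attained} if the infimum is a minimum.

For each $r>0$ fix a maximal $r$-separated set $X_r\subseteq X$. On a product we use the product of these sets. A \emph{cutoff} for $(x,R)$ is a function $f\colon X\to[0,1]$ that equals $1$ on $B(x,R)$ and $0$ outside $B(x,2R)$. For $r\le R$ put
\[
\capa_p^X(x,R,r):=\inf_f\sum_{v\in X_r}\big(\osc_{B(v,2r)}f\big)^p ,
\]
where $f$ ranges over the cutoffs for $(x,R)$.

\begin{theorem}[Carrasco Piaggio {\cite[Theorem 1.3]{CP}}]\label{thm:CP}
Let $X$ be compact, doubling and uniformly perfect. If $\capa^X_p(x,R,R/K)\to0$ as $K\to\infty$, uniformly in $x$ and $R\le\diam X$, then $\Cdim X\le p$.
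\end{theorem}

The hypothesis in \cite{CP} concerns the combinatorial modulus of chains that cross an annulus. Ours implies it, because the oscillations of a cutoff are admissible for that modulus at a comparable scale.

\subsection{Minimal spaces}
A \emph{weak tangent} of $X$ is a complete pointed Gromov--Hausdorff limit of spaces $(X,d/r_i,x_i)$ with $0<r_i\le\diam X$. Ahlfors regularity and quasisymmetries pass to weak tangents. Hence taking a weak tangent does not increase $\Cdim$; see \cite[Chapter 6]{MT}. Regular spaces of dimension less than $1$ are uniformly disconnected, and so they are not minimal.

\begin{theorem}[Keith--Laakso {\cite[Corollary 1.0.2]{KL}}; see {\cite[Theorem 1.7]{DEB}}]\label{thm:KL}
A complete $Q$-regular space, $Q\ge1$, is minimal if and only if one of its weak tangents contains a family of non-constant curves of positive $p$-modulus for some $p\ge1$.
\end{theorem}

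The carpet is not minimal \cite[Corollary 1.0.5]{KL}.

\begin{lemma}\label{lem:prod}
Let $X$ and $Y$ be complete and Ahlfors regular, and either both bounded or both unbounded. Then $X\times Y$ is minimal if and only if $X$ or $Y$ is minimal.
\end{lemma}

\begin{proof}
Up to scaling, every weak tangent of $X\times Y$ is a product $X'\times Y'$ of weak tangents, and every weak tangent of a factor occurs in such a product. The non-constant curves of a space have zero $p$-modulus exactly when some Borel function $0\le g\in L^p_{\rm loc}$ has infinite integral over each rectifiable one. If $g_1,g_2$ are such functions on $X',Y'$, then $g_1(x)+g_2(y)$ is one on $X'\times Y'$. Conversely, such a function on $X'\times Y'$ restricts to one on almost every slice. Now apply Theorem \ref{thm:KL}.
\end{proof}

\section{Networks on the carpet}\label{sec:net}

Fix $p\in(1,\infty)$. Put $q:=p/(p-1)$ and $\sg t^\alpha:=|t|^\alpha\operatorname{sgn}t$. The networks below and their duality come from \cite{Kw}. Similar cutoff and oscillation estimates appear in \cite[Section 2]{CJQ}.

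\subsection{Definition}
A \emph{$k$-block} is a translate, by a vector in $3^k\mathbb Z^2$, of the family of $8^k$ unit squares left after $k$ steps of the construction of $3^k\SC$. A \emph{box} is a rectangle tiled by blocks of a common level. Its \emph{holes} are the open squares removed from these blocks.

A box carries two mutually dual planar graphs. In both, the edges are indexed by the pairs $(c,e)$, where $c$ is a unit square and $e$ is a side of $c$.
\begin{itemize}
\item The \emph{primal} vertices are the corners of the squares. The edge $(c,e)$ joins the endpoints of $e$.
\item The \emph{dual} vertices are the centres of the squares and the midpoints of their sides. All midpoints around one hole are identified to a single vertex, also called a hole. The edge $(c,e)$ joins the midpoint of $e$ to the centre of $c$.
\end{itemize}
Functions restrict to smaller boxes in the obvious way. For a primal function $h$ and a dual function $u$, let $\cE(h):=\sum|dh|^p$ and $\cE^*(u):=\sum|du|^q$, where $d$ is the difference along an edge. We write $\cE(h;W)$ and $\cE^*(u;W)$ when only the squares in $W$ are counted. Put $\Delta u(v):=\sum\sg{u(v')-u(v)}^{q-1}$, summed over the edges $vv'$ at $v$. Then
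\begin{equation}\label{eq:parts}
\sum_{\text{edges}}\sg{du}^{q-1}d\phi=-\sum_{\text{vertices}}\phi\,\Delta u .
\end{equation}
We call $u$ \emph{subharmonic}, \emph{superharmonic} or \emph{harmonic} in a box if $\Delta u\ge0$, $\le0$ or $=0$ at all vertices off its boundary. The same definitions, with $p$ in place of $q$, apply to primal functions. The comparison principle and the strong maximum principle hold as on any finite graph.

A primal harmonic function $h$ has a \emph{conjugate} $\psi$. This is a dual harmonic function, determined up to a constant by
\begin{equation}\label{eq:conj}
\psi(c)-\psi(e)=\sg{dh(e)}^{p-1},
\end{equation}
where $e$ is oriented counterclockwise around $c$. Indeed, the right side sums to zero around each interior primal vertex because $\Delta h=0$, and $\Delta\psi=0$ because $dh$ sums to zero around each face. We have $|d\psi|^q=|dh|^p$. If $\Delta h=0$ also at the inner vertices of the bottom side, then $\psi$ is constant on the bottom.

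\subsection{Potentials and capacity}
Let $V_k$ minimize $\cE$ on a $k$-block among the functions equal to $0$ on the left side and $1$ on the right side. Put
\[
\cC_k:=\cE(V_k),\qquad \cD_k:=\cC_k^{1-q}.
\]
Let $P_k$ be the conjugate of $V_k$ that vanishes on the bottom, divided by $\cC_k$. It equals $1$ on the top, and $\Delta P_k=0$ at all vertices off the top and bottom, including those on the lateral sides. So $P_k$ minimizes $\cE^*$ for these top and bottom values, and $\cE^*(P_k)=\cD_k$. By uniqueness, $V_k$ and $P_k$ respect the reflections of the block. In particular $P_k=1/2$ at the central hole.

Let $\Sigma_k$ be the row of $k$-blocks filling $\mathbb R\times[0,3^k]$, so that $\Sigma_k\subseteq\Sigma_{k+1}$. We extend $P_k$ periodically to $\Sigma_k$. The extension is harmonic, positive off the bottom, and even about each line $x\in3^k\mathbb Z$. For an interval $I$ with integer endpoints, put
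\[
\omega_k(I):=\cD_k^{-1}\sum_{e\in I\times\{0\}}\Delta P_k(e).
\]
This is a positive measure. By \eqref{eq:conj}, $\omega_k([0,x])=V_k(x,0)$ for $0\le x\le3^k$, so each period has mass $1$.

The potentials provide two kinds of cutoffs.

\emph{Primal cutoffs.} Let $\xi_k:=i+V_k$ on the $k$-blocks lying over $[i3^k,(i+1)3^k]$, and define $\xi_k'$ likewise with the axes exchanged. By symmetry, both are well defined on any union of $k$-blocks. Consider a rectangle with corners in $3^k\mathbb Z^2$ and sides $\lesssim3^k$. A Lipschitz function of $(\xi_k,\xi'_k)$ gives its \emph{primal $k$-cutoff}. This has values in $[0,1]$, equals $1$ on the rectangle, vanishes off its $3^k$-neighbourhood in the maximum norm, and has energy $\lesssim\cC_k$.

\emph{Dual cutoffs.} Choose some sides of a box tiled by blocks of level at least $k$. For each chosen side, take the function that is a rotated copy of $P_k$ in the row of $k$-blocks along that side, vanishes on the side, and equals $1$ elsewhere. The minimum of these functions is the \emph{dual $k$-cutoff} for the chosen sides. Its energy is at most $\cD_k$ times the total number of blocks in these rows.

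\begin{lemma}\label{lem:cap}
The following hold.
\begin{enumerate}
\item $\cC_{k+l}\lesssim\cC_k\cC_l$, and $6^k3^{-pk}\le\cC_k\le2\cdot8^k3^{-pk}$.
\item $\capa_p^{\SC}(x,R,r)\lesssim\cC_n$ if $R\le1$ and $R/r\asymp3^n$.
\item $\omega_n([0,3^k])\le3^{k-n}$ for $0\le k\le n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Place the values of $V_l$ at the corners of the $k$-blocks of a $(k+l)$-block, and interpolate bilinearly in $(\xi_k,\xi_k')$. This gives the first claim. The upper bound comes from the linear function. For the lower bound, a $k$-block has $2^k$ complete rows of squares, and each contributes at least $3^{k(1-p)}$.

(2) Rescale $\SC$ by a power of $3$ so that the side of an $n$-block is between $R/300$ and $R/100$. Take the primal $n$-cutoff of a suitable union of boundedly many blocks, that is, the maximum of their cutoffs. Extend it to each square by its value at a corner. Since $\SC$ is quasiconvex, the oscillation on $B(v,2r)$ is at most the sum of the differences along boundedly many nearby edges.

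(3) Compare $V_n$ with $W:=\xi_{n-1}/3$ on the left half of the $n$-block. Off the left side we have $\Delta W=0$ there, except on the line $x=3^{n-1}$. At a vertex of this line, each $(n-1)$-block on the left contributes a non-positive amount to $\Delta W$. Each block on the right cancels the contribution of its mirror image, which is always present. So $\Delta W\le0$.

The function $V_n-W$ vanishes on the left side and is odd about the vertical midline. Edges that cross the midline join mirror images. Hence a positive maximum of $V_n-W$ over the left half would be a local maximum. Since $\Delta V_n\ge\Delta W$, it would spread to all neighbours and finally reach the left side, which is impossible. Thus $V_n(3^k,0)\le V_{n-1}(3^k,0)/3$ for $k<n$, and the claim follows by induction.
\end{proof}

\subsection{Preliminary lemmas}
For $\phi\ge0$, the following inequalities hold on each edge:
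\begin{align}
\sg{du}^{q-1}\,d(\phi^q u^{1-q})&\le|d\phi|^q &&\text{if }u>0,\label{eq:picone}\\
\sg{du}^{q-1}\,d(u^{1-q})&\le-(q-1)|d\log u|^q &&\text{if }u>0,\label{eq:log}\\
\sg{du}^{q-1}\,d(\phi^qu)&\ge-CM^q|d\phi|^q &&\text{if }|u|\le M.\label{eq:cacc}
\end{align}
The first is Picone's inequality. It expresses the subadditivity of the convex homogeneous function $(\phi,u)\mapsto|\phi|^qu^{1-q}$. The second is H\"older's inequality for $\int dt/t$. In the third, the left side is at least $\bar\phi^q|du|^q-qM\bar\phi^{q-1}|du|^{q-1}|d\phi|$, where $\bar\phi$ is the larger value of $\phi$, and Young's inequality applies. Summing with \eqref{eq:parts} gives the usual Caccioppoli estimates.

\begin{lemma}\label{lem:cacc}
Let $u$ be a dual harmonic function in a box. Let $\phi\ge0$ equal $1$ on a family $W$ of squares.
\begin{enumerate}
\item If $u>0$ and $\phi=0$ on the boundary, then $\cE^*(\log u;W)\lesssim\cE^*(\phi)$.
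\item If $u\phi=0$ on the boundary, then $\cE^*(u;W)\lesssim\max|u|^q\,\cE^*(\phi)$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:osc}
Let $W$ be a family of squares in a box, connected through common sides. Let $\phi$ and $u$ be functions on the box, one primal and the other dual. Suppose that $\phi=1$ on $W$, that $\phi=0$ on the boundary, and that $u$ is an increasing function of a harmonic function. Then $\osc_Wu\le\sum|d\phi||du|$.
\end{lemma}

\begin{proof}
For $0<t<1$, the edges on which $\phi$ crosses the level $t$ separate $W$ from the boundary. By planar duality they contain a cycle of the other graph, and every vertex of $W$ in that graph lies on or inside this cycle. By the maximum principle, $\osc_Wu$ is at most the sum of $|du|$ over the cycle. Integrate in $t$.
\end{proof}

The last lemma lets us modify a subharmonic function behind a barrier.

\begin{lemma}\label{lem:glue}
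Let $s,t$ be dual functions and let $\Omega\subseteq\{s<t\}$. Put $\tilde s:=s$ on $\Omega$ and $\tilde s:=\max\{s,t\}$ elsewhere. Then $\Delta\tilde s\ge\Delta s$ wherever $\tilde s=s$, and $\Delta\tilde s\ge\Delta t$ at every other vertex that has no neighbour in $\Omega$. In particular, if $s,t$ are subharmonic and $\Omega$ is a union of components of $\{s<t\}$, then $\tilde s$ is subharmonic.
\end{lemma}

\begin{proof}
In the first case $\tilde s\ge s$ at all neighbours, with equality at the vertex. In the second case the same is true of $t$.
\end{proof}

\section{Boundary estimates}\label{sec:bdry}

In this section and the next we work under the following condition. Implicit constants may depend on $p$ and on the constants in it.

\begin{assumption}\label{ass}
There is $b\ge0$ such that $\cC_k\asymp3^{-bk}$ for all $k\ge0$.
\end{assumption}

Then $\cD_k\asymp3^{b(q-1)k}$, and Lemma \ref{lem:cap}(1) gives
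\begin{equation}\label{eq:b}
p-2<b<p-1 .
\end{equation}

\subsection{Comparison in long strips}

\begin{lemma}\label{lem:strip}
There is $N_0\in\mathbb N$ with the following property. Let $B$ be a $k$-block of $\Sigma_k$, and let $\hat B$ consist of $B$ and the $N_0$ blocks on each side of it.
\begin{enumerate}
\item If $s\le1$ is subharmonic in $\hat B$ and vanishes on the bottom, then $s\le2P_k$ on $B$.
\item If $u\ge0$ is superharmonic in $\hat B$ and $u\ge1$ on the top, then $u\ge P_k/2$ on $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ be the box formed by the $N_0$ blocks on one side of $B$. It suffices to find a path in $W$ from the top to the bottom along which the claimed inequality holds. The comparison principle, applied between the paths on the two sides, then finishes the proof. Let $\chi$ be the dual $k$-cutoff for the lateral sides of $W$.

(1) Apply Lemma \ref{lem:glue} in $W$ with $t=2P_k$, where $\Omega$ is the union of the components of $\{s<t\}$ that meet the top. By the maximum principle, every component of $\{t>1\}$ meets the top. So $\{t>1\}\subseteq\Omega$, and hence $\tilde s\le1$.

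If there is no path as required, then no vertex of $\Omega$ is adjacent to the bottom. Thus $\Delta\tilde s\ge2^{q-1}\Delta P_k$ on the bottom. Sum \eqref{eq:picone} for the functions $1+\varepsilon-\tilde s$ and $\phi=(1-P_k)\chi$, and let $\varepsilon\downarrow0$. By \eqref{eq:parts},
\[
2^{q-1}(N_0-2)\cD_k\le\cE^*(\phi)\le(N_0+C)\cD_k .
\]
This is false for large $N_0$.

(2) Replace $u$ by $\min\{u,P_k\}$, and apply Lemma \ref{lem:glue} in the same way to $-u$ and $-P_k/2$. If there is no path as required, we obtain a superharmonic function $\tilde u$ with values in $[0,1]$. It equals $1$ on the top and $0$ on the bottom, and $\Delta\tilde u\le2^{1-q}\Delta P_k$ on the bottom. Its energy in each block is at least $\cD_k$. Let $w:=1-\tilde u$, and use \eqref{eq:cacc} in the two end blocks. We get
\[
(N_0-C)\cD_k\le\sum\sg{dw}^{q-1}d(\chi^qw)=\sum\chi^qw\,\Delta\tilde u\le2^{1-q}N_0\cD_k,
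\]
which is again false for large $N_0$.
\end{proof}

\subsection{The boundary measure}
A \emph{triadic interval of level $k$} has the form $I=[i3^k,(i+1)3^k]$. Let $B_I$ be the block of $\Sigma_k$ over $I$. For $n\ge k$ put $\pi_n(I):=\max_{B_I}P_n$. All levels below are assumed to be at least $2$.

\begin{lemma}\label{lem:P}
Let $I$ be a triadic interval of level $k\le n$.
\begin{enumerate}
\item $\pi_n(I)\asymp\pi_n(I')$ and $\omega_n(I)\asymp\omega_n(I')$ if $I'$ is a neighbour or a child of $I$.
\item There is a constant $C_1$ such that $P_n\ge\pi_n(I)/C_1$ at every vertex that meets $I\times[3^k,3^n]$.
\item $P_n\asymp\pi_n(I)P_k$ on $B_I$, and $\cE^*(P_n;B_I)\lesssim\pi_n(I)^q\cD_k$.
\item $\cD_n\omega_n(I)\asymp\pi_n(I)^{q-1}\cD_k$, and $\omega_n(J)\asymp\omega_n(I)\omega_k(J)$ for $J\subseteq I$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $3I$ be the union of $I$ and its two neighbours, and put $H_I:=3I\times[3^{k-1},3^k]$. We first show that $P_n$ is comparable to a constant $\pi'(I)$ on $H_I$.

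For $k<n$, work in the box of three $(k+1)$-blocks whose middle block contains $B_I$. Apply Lemma \ref{lem:cacc}(1) to $P_n+\varepsilon$, with the dual $(k-2)$-cutoff for all four sides. Then apply Lemma \ref{lem:osc} with the primal $(k-2)$-cutoff of $H_I$. By H\"older's inequality,
\[
\osc_{H_I}\log(P_n+\varepsilon)\lesssim\cC_k^{1/p}\cD_k^{1/q}=1 ,
\]
and we let $\varepsilon\downarrow0$. For $k=n-1$, the set $H_I$ borders a hole where $P_n=1/2$. By the minimum principle, $P_n\asymp1$ above the height $3^{n-1}$. This covers the case $k=n$. The sets $H_I$ of neighbours, and of parent and child, share vertices. So the corresponding numbers $\pi'$ are comparable.

Next we show that $M:=\pi_n(I)\lesssim\pi'(I)$. By the maximum principle, some path in $\{P_n\ge M\}$ joins $B_I$ to the top of $\Sigma_n$. If it reaches the height $3^{k-1}$ within $2N_0+2$ blocks of $B_I$, we are done. Otherwise it crosses a box $\hat B$ next to $B_I$ from one lateral side to the other, below that height. Let $u:=M$ at the vertices of $\hat B$ that this crossing separates from the top, and $u:=\min\{P_n,M\}$ elsewhere. Then $u$ is superharmonic and equals $M$ on the bottom. Lemma \ref{lem:strip}(2), turned upside down, gives $P_n\ge M/4$ at the central hole of $B$. Hence $M\lesssim\pi'(I)$.

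Thus $\pi_n\asymp\pi'$, which proves (1) for $\pi_n$. It also proves (2), because $I\times[3^k,3^n]$ is covered by the sets $H_{I'}$ with $I'\supseteq I$, and $\pi_n(I')\ge\pi_n(I)$. The first part of (3) now follows from Lemma \ref{lem:strip}. The second is trivial for $k=n$. For $k<n$ it follows from Lemma \ref{lem:cacc}(2) in the box above, with the dual $k$-cutoff for the top and lateral sides. Finally, (3) gives $\Delta P_n\asymp\pi_n(I)^{q-1}\Delta P_k$ on the bottom of $B_I$. This proves (4) and the rest of (1).
\end{proof}

Let $J$ be the leftmost descendant of $I$ that lies $j$ levels below $I$. Lemmas \ref{lem:P}(4) and \ref{lem:cap}(3) give
\begin{equation}\label{eq:decay}
\pi_n(J)\lesssim3^{-j(p-1-b)}\pi_n(I).
\end{equation}
By \eqref{eq:b}, the factor decays exponentially in $j$.

\subsection{A Hopf lemma}
Put
\[
I_k:=[0,3^k],\qquad \square_k:=[-3^k,3^k]\times[0,3^k],\qquad L_k:=\{0\}\times[3^{k-1},3^k].
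\]
A function is \emph{even} if it is invariant under $x\mapsto-x$.

\begin{lemma}\label{lem:hopf}
For every $\delta>0$ there are $m\in\mathbb N$ and $\varepsilon\in(0,1/2)$ with the following property. Let $m+2\le k\le n-m$. Let $s$ be even and subharmonic in $\square_{k+m}$, and suppose that $0\le s\le P_n$ and
\[
\sum_{v\in L_k}\Delta s(v)\ge\delta\,\pi_n(I_k)^{q-1}\cD_k .
\]
Then $s\le(1-\varepsilon)P_n$ on $\square_{k-m}$.
\end{lemma}

\begin{proof}
Put $\tau:=2\pi_n(I_k)$, and let $U$ be the set of vertices of $\square_{k+m}$ where $P_n<\tau$. We shall choose a large integer $N$ depending on $\delta$, then $m>N$, and then $\varepsilon$.

\emph{Step 1: the set $U$ has many necks.} We claim that there are non-overlapping triadic intervals $J_1,\dots,J_N\subseteq[3^k,3^{k+m}]$ with
\begin{equation}\label{eq:necks}
C_1\tau\le\pi_n(J_i)\lesssim\tau,\qquad |J_i|\lesssim3^k,
\end{equation}
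where the constants do not depend on $N$.

Let $k'=k+j_0$, and divide $I_{k'+l}$ into $3^l$ intervals of level $k'$. Those with $\omega_{k'+l}(J)\ge3^{-l}/2$ carry at least half of the mass. By Lemma \ref{lem:P}(1), each has mass at most $(1-c)^l$ for some $c>0$. So there are more than $N$ of them if $l=l(N)$ is large, and we keep $N$ that differ from $I_{k'}$. By Lemma \ref{lem:cap}(3), they satisfy $\omega_{k'+l}(J)\ge\omega_{k'+l}(I_{k'})/2$. Lemma \ref{lem:P}(4) and \eqref{eq:decay} then give
\[
\pi_n(J)\gtrsim\pi_n(I_{k'})\gtrsim3^{j_0(p-1-b)}\tau .
\]
Fix $j_0$, independently of $N$, so that $\pi_n(J)\ge C_1\tau$. Replace each $J$ by the last interval in its chain of leftmost descendants that still satisfies this inequality. Since $\pi_n(J)\le C^{j_0+l}\tau$, the number of steps is bounded in terms of $N$ by \eqref{eq:decay}. We take $m$ so large that all levels involved lie between $k-m$ and $k+m$. Lemma \ref{lem:P}(1) now gives \eqref{eq:necks}.

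\emph{Step 2: a slowly varying cutoff.} By Lemma \ref{lem:P}(2), no vertex of $U$ meets the top of $\square_{k+m}$, or the closed column above any block $B_{J_i}$. So we may define an even function $\chi'_i$ on $U$ as follows. For $x\ge0$, it is $0$ to the left of $J_i$, it is $1$ to the right of $J_i$, and on $B_{J_i}$ it is the rotated potential $P$ of that block. For $k-N\le j<k$, let $\chi_j$ be the dual $(j-1)$-cutoff of $\square_j$ for the top and lateral sides, extended by zero. On $U$ put
\[
\chi:=1-\frac1N\sum_{j}\chi_j-\frac1N\sum_i\chi_i' .
\]
Then $0\le\chi\le1$ and $\chi=1$ on $L_k$. Moreover, $\chi=0$ on $\square_{k-m}$ and on the lateral sides of $\square_{k+m}$.

On each edge inside $U$, at most one of the $2N$ functions $\chi_j,\chi_i'$ varies. Each of them has energy $\lesssim\cD_k$, because $b\ge0$. By Lemma \ref{lem:P}(3) and \eqref{eq:necks}, the energy of $P_n$ on the edges where a given one varies is $\lesssim\tau^q\cD_k$.

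\emph{Step 3: gluing.} Let $t:=(1-\varepsilon)P_n$. Let $\Omega$ be the union of those components of $\{s<t\}\setminus\square_{k-m}$ that meet $L_k$. Suppose that $\Omega$ has a vertex adjacent to the bottom. Then $s\le t$ along a path from $L_k$ to the bottom that avoids $\square_{k-m}$, and also along its mirror image. Together the two paths separate $\square_{k-m}$ from the top and lateral sides of $\square_{k+m}$. The comparison principle then gives the lemma.

Suppose that there is no such vertex, and form $\tilde s$ as in Lemma \ref{lem:glue}. Then $0\le\tilde s\le P_n$, and $\Delta\tilde s\ge0$ at all interior vertices outside $\square_{k-m}$. On $L_k$ we have $\tilde s=s$, and so $\Delta\tilde s\ge\Delta s$. On the bottom, $\Delta\tilde s\ge(1-\varepsilon)^{q-1}\Delta P_n$. We derive a contradiction.

\emph{Step 4: Picone's inequality.} Put $w:=\tau-P_n$ and $u:=\tau-\tilde s\ge w$. Define
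\[
\alpha:=(\chi w)^qu^{1-q},\qquad\beta:=\chi^qw\qquad\text{on }U,
\]
and $\alpha=\beta=0$ elsewhere. By \eqref{eq:parts},
\begin{equation}\label{eq:green}
\sum_{\text{vertices}}\big(\alpha\Delta\tilde s-\beta\Delta P_n\big)
=\sum_{\text{edges}}\big(\sg{du}^{q-1}d\alpha-\sg{dw}^{q-1}d\beta\big).
\end{equation}
On $L_k$ we have $\alpha\ge2^{-q}\tau$. On the bottom we have $\alpha=\beta\le\tau$, and $\sum\Delta P_n\le C(m)\tau^{q-1}\cD_k$ by Lemma \ref{lem:P}. All other vertices contribute non-negative terms. So the left side of \eqref{eq:green} is at least $(c\delta-C(m)\varepsilon)\tau^q\cD_k$.

An edge from $v\in U$ to $v'\notin U$ contributes
\[
(\chi w)^q(v)\Big(\big\langle 1-\tfrac{u(v')}{u(v)}\big\rangle^{q-1}-\big\langle 1-\tfrac{w(v')}{w(v)}\big\rangle^{q-1}\Big)
\]
to the right side. This is non-positive, because $w(v')\le0$ gives $u(v')/u(v)\ge w(v')/u(v)\ge w(v')/w(v)$.

By \eqref{eq:picone}, an edge inside $U$ contributes at most
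\[
|d(\chi w)|^q-\sg{dw}^{q-1}d(\chi^qw).
\]
Here the terms of order zero and one in $d\chi$ cancel. With $\gamma:=\min\{2,q\}$, Taylor's formula bounds the remainder by a constant times
\[
|\tau d\chi|^q+|dw|^{q-\gamma}|\tau d\chi|^\gamma+\tau|dw|^{q-1}|d\chi|^\gamma
\lesssim N^{-\gamma}\big(|dP_n|^q+\tau^q|Nd\chi|^q\big).
\]
In the last step we used $|Nd\chi|\le1$ and Young's inequality. Sum over the edges with $d\chi\neq0$. By Step 2, the right side of \eqref{eq:green} is at most $CN^{1-\gamma}\tau^q\cD_k$. Thus
\[
c\delta-C(m)\varepsilon\le CN^{1-\gamma}.
\]
Since $\gamma>1$, this fails if $N$ is large and $\varepsilon$ is small.
\end{proof}

\section{Degeneracy of energy measures}\label{sec:deg}

We now show that the energy of a harmonic function cannot follow a quasisymmetric metric over many scales. For a metric $\theta$ on $3^{n'}\SC$, write $\theta(E):=\diam_\theta(E\cap3^{n'}\SC)$.

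\begin{proposition}\label{prop:deg}
Suppose that Assumption \ref{ass} holds. For every $\eta$ and $A\ge1$ there is $\ell\in\mathbb N$ with the following property. Let $n'\ge\ell$, let $h$ be a primal harmonic function in the $n'$-block, and let $\theta$ be a metric on $3^{n'}\SC$ that is $\eta$-quasisymmetric to the Euclidean metric. Then
\begin{equation}\label{eq:metric}
A^{-1}\theta(B)^p\cC_k\le\cE(h;B)\le A\,\theta(B)^p\cC_k
\end{equation}
fails for some $k$-block $B$ in the $n'$-block with $n'-\ell\le k\le n'$.
\end{proposition}

For the rest of the section assume that \eqref{eq:metric} holds for all these blocks. Constants may depend on $\eta$ and $A$. The argument uses only boundedly many levels below $n'$, and we take $\ell$ to exceed this bound by $2$. By quasisymmetry, blocks and sides of blocks have comparable $\theta$-diameters when their sizes are comparable and they lie within a comparable distance.

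Consider the $(n'-1)$-block directly above the central hole, and translate it into $\Sigma_{n'-1}$. Its bottom lies on the hole. So $h$ has a conjugate $\psi$ on this block that vanishes on the bottom. Let $n:=n'-j_1$, where $j_1$ is fixed with $3^{j_1}\ge100N_0$. Let $I_*$ be the interval of level $n$ in the middle of the bottom. All intervals in this section lie in $3I_*$, so the boxes that we use fit inside the block.

\subsection{Oscillation estimates}
In quotients by $P_k$ we omit the bottom vertices.

\begin{lemma}\label{lem:ratio}
If $I$ has level $k\le n_1\le n$, then
\[
\theta(I)\asymp\cD_{n_1}\omega_{n_1}(I)\Big(\max_{B_I}\frac{|\psi|}{P_{n_1}}\Big)^{q-1}.
\]
\end{lemma}

\begin{proof}
Put $M:=\theta(I)^{p-1}\cC_k$. The odd extension of $\psi$ across the bottom is harmonic. Apply Lemma \ref{lem:osc} to the union of $\hat B_I$ and its mirror image, with its primal $k$-cutoff. By \eqref{eq:metric},
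\[
\max_{\hat B_I}|\psi|\lesssim\cC_k^{1/p}\big(\theta(I)^p\cC_k\big)^{1/q}=M .
\]
Lemmas \ref{lem:strip}(1) and \ref{lem:P}(3) give $|\psi|\lesssim MP_{n_1}/\pi_{n_1}(I)$ on $B_I$.

Next apply Lemma \ref{lem:cacc}(2) in $B_I$, with the dual $(k-1)$-cutoff for the top and lateral sides. This cutoff equals $1$ on the middle block of the bottom row. Hence $\theta(I)^p\cC_k\lesssim\max_{B_I}|\psi|^q\,\cD_k$, that is, $\max_{B_I}|\psi|\gtrsim M$. It follows that $\max_{B_I}|\psi|/P_{n_1}\asymp M/\pi_{n_1}(I)$. Now use Lemma \ref{lem:P}(4).
\end{proof}

The next lemma corresponds to \cite[Proposition 3.2(i)]{WWZ}, where $b=0$; see also \cite[Section 4]{CJQ}. It is the step that would fail for the full square.

\begin{lemma}\label{lem:var}
Let $I$ have level $k\le n$ and left endpoint $x_0$. Put $J:=\{x_0\}\times[3^{k-1},2\cdot3^{k-1}]$. Then $\osc_Jh\gtrsim\theta(I)$.
\end{lemma}

\begin{proof}
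Let $J'\subseteq J$ be a triadic segment of level $j$. Let $W(J')$ consist of the six $(j-1)$-blocks that have a side on $J'$. The segment $J'$ is at the centre of a box of $j$-blocks, two wide and three high. The dual $(j-1)$-cutoff for all sides of this box equals $1$ on $W(J')$. By Lemma \ref{lem:osc},
\[
\osc_{W(J')}h\lesssim\cD_j^{1/q}\big(\theta(J')^p\cC_j\big)^{1/p}=\theta(J').
\]

Scale $h$ and $\theta$ so that $\theta(J)=1$, and let $t>0$ be small. Let $J_1,\dots,J_N$ be the maximal triadic subsegments of $J$ with $\theta(J_i)\le t$. By quasisymmetry, $\theta(J_i)\asymp t$, and their levels are within $C(t)$ of $k$. By the triangle inequality, $N\ge1/t$. Since $\sum|J_i|=|J|$, Jensen's inequality gives
\[
\sum_i\cE(h;W(J_i))\asymp t^p\cC_k\sum_i\Big(\frac{|J|}{|J_i|}\Big)^b\ge t^pN^{1+b}\cC_k\ge t^{p-1-b}\cC_k .
\]

Suppose that $\osc_Jh\le t$. Then there is $h_0$ with $|h-h_0|\le Ct$ on all the sets $W(J_i)$. Let $g$ be the truncation of $h-h_0$ at the levels $\pm Ct$. Let $\zeta$ be the primal $k$-cutoff of $(x_0,0)+\square_k$. Since $\Delta h=0$ on the support of $\zeta$, including the bottom, we have $\sum\sg{dh}^{p-1}d(\zeta g)=0$. Also $dh\,dg\ge0$ on every edge. Therefore
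\[
\sum_i\cE(h;W(J_i))\le Ct\sum|dh|^{p-1}|d\zeta|\lesssim t\,\cC_k .
\]
Hence $t^{p-2-b}\lesssim1$. By \eqref{eq:b}, this is false for a small constant $t$.
\end{proof}

\subsection{Proof of the degeneracy}
For triadic $I\subseteq I_*$ put $G(I):=\theta(I)/\omega_n(I)$. By Lemma \ref{lem:ratio},
\begin{equation}\label{eq:mono}
G(J)\lesssim G(I)\qquad\text{whenever }J\subseteq I.
\end{equation}

\begin{lemma}\label{lem:drop}
There is $\kappa<1$ such that $G(J)\lesssim\kappa^jG(I)$ whenever $J$ is the leftmost descendant of $I$ that lies $j$ levels below $I$.
\end{lemma}

\begin{proof}
Let $n_1$ be the level of $I$, and translate so that $I=I_{n_1}$. The function
\[
s(x,y):=\max\{|\psi(x,y)|,|\psi(-x,y)|\}
\]
is even and subharmonic in $\square_{n_1}$. The numbers $c_k:=\max_{\square_k}s/P_{n_1}$ are non-decreasing in $k$. Apply Lemma \ref{lem:ratio} to $I_k$ and to its mirror image. Together with Lemma \ref{lem:P}(4), this gives
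\begin{equation}\label{eq:ck}
\theta(I_k)\asymp c_k^{q-1}\cD_{n_1}\omega_{n_1}(I_k)\asymp c_k^{q-1}\pi_{n_1}(I_k)^{q-1}\cD_k .
\end{equation}
By \eqref{eq:conj}, the values of $\psi$ at the two neighbours of a midpoint $e\in L_k$ are $\psi(e)\pm|dh(e)|^{p-1}$. Hence $\Delta s(e)=2|dh(e)|$, and Lemma \ref{lem:var} gives $\sum_{L_k}\Delta s\gtrsim\theta(I_k)$.

If $c_k\ge c_{k+m}/2$, it follows that $s/c_{k+m}$ satisfies the hypotheses of Lemma \ref{lem:hopf} for $P_{n_1}$, with a constant $\delta$ that does not depend on $m$. Let $m$ and $\varepsilon$ be given by that lemma. Then $c_{k-m}\le(1-\varepsilon)c_{k+m}$. The same inequality is trivial if $c_k<c_{k+m}/2$. Iterating it and using \eqref{eq:ck}, we obtain $\theta(J)\lesssim\kappa^j\omega_{n_1}(J)\theta(I)$ for some $\kappa<1$. Finally, $\omega_n(J)\asymp\omega_n(I)\omega_{n_1}(J)$ by Lemma \ref{lem:P}(4).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deg}]
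Consider the intervals $J\subseteq I_*$ of level $n-ij$. Split the ternary address of each into $i$ words of length $j$. If one of these words consists of zeros, then $G(J)\lesssim\kappa^jG(I_*)$ by \eqref{eq:mono} and Lemma \ref{lem:drop}. By Lemma \ref{lem:P}(1), the remaining intervals have total $\omega_n$-mass at most $(1-c^j)^i$, and \eqref{eq:mono} applies to them. Since $G(I_*)=\theta(I_*)$, the triangle inequality gives
\[
\theta(I_*)\le\sum_J\theta(J)=\sum_J\omega_n(J)G(J)\lesssim\big(\kappa^j+(1-c^j)^i\big)\theta(I_*).
\]
This is a contradiction if we first choose $j$ large and then $i$ large.
\end{proof}

\section{Non-attainment of conformal dimension}\label{sec:non}

Let $Y$, $\rho$ and $Q$ be as in Theorem \ref{thm:main}. Put $Z:=\SC\times Y$, and let $\nu$ be the Hausdorff measure of $\rho$. We may assume that $\diam Y\le1$. The space $Z$ is uniformly perfect, and it is doubling because $(Z,\rho)$ is. It contains the product of the ternary Cantor set and an interval, so $Q>1$ (see \cite[Example 4.1.9]{MT}). From now on $p:=Q$.

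\subsection{Blow-up procedure}
We need two ways of selecting a ball. The first is a quantitative form of an idea of Keith and Laakso \cite{KL}.

\begin{lemma}\label{lem:uniform}
Suppose that $Q=\Cdim Z$. There is $\delta>0$ such that for every $K\ge1$ some ball $B(z,R)$ with $R\le1$ satisfies
\[
\capa_Q^Z(z',R',r')\ge\delta\quad\text{for all }z'\in B(z,R)\text{ and }R/K\le r'\le R'\le R .
\]
\end{lemma}

\begin{proof}
For a $\rho$-Lipschitz function $F$ put
\[
E_t(F):=\int_Z\Lip_\rho\big(F|_{B(z,t)}\big)^Q\,d\nu(z).
\]
This is non-decreasing in $t$, and \eqref{eq:nu} gives $\sum_{v\in Z_r}(\osc_{B(v,2r)}F)^Q\lesssim E_{3r}(F)$.

Suppose that the claim fails for a small $\delta$ and some $K$. Let $F\colon Z\to[0,1]$ be Lipschitz and let $t\le1$. Put $R:=t/100$ and $t':=R/(10K)$. Choose a Borel partition $\{W_i\}$ of $Z$ with $B(z_i,5R)\subseteq W_i\subseteq B(z_i,10R)$. For each $i$ there are $z_i'\in B(z_i,R)$ and $R/K\le r_i\le R_i\le R$ with $\capa_Q^Z(z'_i,R_i,r_i)<\delta$. Smooth a nearly optimal cutoff with a $\rho$-Lipschitz partition of unity subordinate to balls of radius $r_i/5$. We obtain $\phi_i\colon Z\to[0,1]$ that equals $1$ on $B(z_i',R_i/2)$, vanishes off $B(z'_i,3R_i)$, and has $E_{t'}(\phi_i)\lesssim\delta$. Define
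\[
F':=F+\sum_i\phi_i\,\big(F(z_i')-F\big).
\]

Let $L_i$ be the $\rho$-Lipschitz constant of $F$ on $B(z_i,11R)$, so that $\sum L_i^Q\nu(W_i)\le E_t(F)$. Let $B_i:=B(z'_i,4R_i)\subseteq W_i$, and let $g(z):=\Lip_\rho(F'|_{B(z,t')})$. Then $g\le L_i$ on $W_i\setminus B_i$, and $g=0$ on $B(z_i',R_i/4)$. On $B_i$ we have
\[
g(z)\le L_i\big(1+C\nu(B_i)^{1/Q}\Lip_\rho(\phi_i|_{B(z,t')})\big).
\]
By doubling and Minkowski's inequality,
\[
\int_{B_i}g^Q\,d\nu\le L_i^Q\nu(B_i)\big((1-c)^{1/Q}+C\delta^{1/Q}\big)^Q,
\]
where $c,C$ do not depend on $K$. Fix $\delta$ so that the last factor is at most $1-c/2$. The ratio $\nu(B_i)/\nu(W_i)$ is bounded below in terms of $K$. Hence $E_{t'}(F')\le(1-c_K)E_t(F)$ for some $c_K>0$. Note also that $F'(z)=F(z)$ if $F$ is constant on $B(z,t)$.

Now take any ball $B(z,R_0)$ with $R_0\le\diam Z$. Start with $t=R_0/10$ and a function from \eqref{eq:F} that equals $1$ on $B(z,1.2R_0)$ and $0$ off $B(z,1.8R_0)$. It has $E_t\lesssim1$, and all its iterates are cutoffs for $(z,R_0)$. So $\capa^Z_Q(z,R_0,r)\le C_K(r/R_0)^{\alpha}$ for some $\alpha>0$. By doubling, the number of non-zero terms in the defining sum is at most polynomial in $R_0/r$. By H\"older's inequality, the capacities still tend to zero for some exponent smaller than $Q$. Theorem \ref{thm:CP} now gives $\Cdim Z<Q$, a contradiction.
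\end{proof}

The second selection replaces the blow-up at a density point in \cite{AEB}. Given a measure $\sigma$, call a ball $B_1=B(z_1,R_1)$ \emph{$K$-good} if $\sigma(B_1)>0$ and
\begin{equation}\label{eq:good}
\frac{\sigma(B(z,r))}{\sigma(B_1)}\asymp\frac{\nu(B(z,r))}{\nu(B_1)}\qquad\text{for all }z\in B_1\text{ and }R_1/K\le r\le R_1 .
\end{equation}
The constants here depend only on the doubling constant of $\nu$.

\begin{lemma}\label{lem:hell}
For all $c>0$ and $K\ge2$ there is $K'$ with the following property. Let $B_0$ be a ball of radius $R_0\ge K'r_0$. Let $\sigma$ be a probability measure on an $r_0$-separated subset of $B_0$ such that
\begin{equation}\label{eq:hell}
\sum_z\Big(\frac{\nu(B(z,r_0))}{\nu(B_0)}\Big)^{1/p}\sigma(\{z\})^{1/q}\ge c .
\end{equation}
Then, for some $R_1\in[Kr_0,R_0]$, the centres of the $K$-good balls of radius $R_1$ form a set of $\sigma$-measure $\gtrsim c^q$. The implicit constant does not depend on $K$.
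\end{lemma}

\begin{proof}
Take a system of dyadic cubes on $Z$ \cite{HK}. For generation $l$, let $A_l:=\sum_D\nu(D)^{1/p}\sigma(D)^{1/q}$. By H\"older's inequality, $A_l$ is non-increasing. At the scale $R_0$ it is $\lesssim\nu(B_0)^{1/p}$, and at the scale $r_0$ it is $\gtrsim c\,\nu(B_0)^{1/p}$.

Fix a large $k=k(K)$. For a cube $D$ with $\sigma(D)>0$ put
\[
\alpha(D):=\sum_{D'}\Big(\frac{\nu(D')}{\nu(D)}\Big)^{1/p}\Big(\frac{\sigma(D')}{\sigma(D)}\Big)^{1/q}\le1,
\]
where $D'$ runs over the subcubes $k$ generations below $D$. Equality holds only if the two probability vectors coincide. The entries of the first vector are bounded below in terms of $k$. By compactness there is $\varepsilon=\varepsilon(k)>0$ such that $\alpha(D)\ge1-\varepsilon$ forces corresponding entries to agree within a factor $2$. Call such cubes good.

If $K'$ is large, there are generations $l$ and $l+k$ between the two scales with $A_{l+k}\ge(1-\varepsilon/2)A_l$. The good cubes then contribute at least half of $A_l$. They lie in a bounded multiple of $B_0$, so by H\"older's inequality their total $\sigma$-measure is $\gtrsim c^q$. Choose $R_1$ comparable to their size, so that each cube $D$ contains a ball $B(z_D,3R_1)$. For $k$ large, we have $R_1\ge Kr_0$ and the subcubes $D'$ have diameter less than $R_1/(2K)$. Approximate balls from inside and outside by unions of subcubes. For good $D$, this shows that every point of $B(z_D,R_1)$ is the centre of a $K$-good ball, and that $\sigma(B(z_D,R_1))\asymp\sigma(D)$.
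\end{proof}

\subsection{The carpet direction}
Let $N_n$ be the largest cardinality of a $3^{-j-n}$-separated subset of a ball of radius $3^{-j}$ in $Y$, over all $j\ge0$. Then $N_{n+l}\le N_nN_l$. By a \emph{cell} we mean one of the standard small copies of $\SC$ inside $\SC$.

\begin{proposition}\label{prop:horizontal}
We have $\cC_nN_n\to0$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Fix $n$. Choose $R_0=3^{-j}$ and a set $Y'\subseteq B(y_0,R_0)$ of $N_n$ points that is $r_0$-separated, where $r_0:=3^{-n}R_0$. Let $\mu$ be the uniform probability measure on $Y'$. Take a cell of side $R_0$, and identify its squares of side $r_0$ with an $n$-block. In each square $c$, let $x_c\in\SC$ be the lower left corner of its central hole. Put $\lambda(\{x_c\}):=\cE(V_n;c)/\cC_n$ and $\sigma:=\lambda\otimes\mu$. Let $B_0$ be a ball of radius $2R_0$ that contains the product of the cell and $Y'$.

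By \eqref{eq:F} there is $F$ with $\Lip_\rho F\lesssim\nu(B_0)^{-1/p}$ such that each $f=F(\cdot,y)$, $y\in Y'$, equals $0$ on the left side of the cell and $1$ on the right side. Since $V_n$ is the minimizer,
\[
\cC_n=\sum\sg{dV_n}^{p-1}df\lesssim\cC_n^{1/q}\sum_c\lambda(\{x_c\})^{1/q}\Big(\frac{\nu(B((x_c,y),r_0))}{\nu(B_0)}\Big)^{1/p}.
\]
Sum over $y\in Y'$. We find that the left side of \eqref{eq:hell} is $\gtrsim(\cC_nN_n)^{1/p}$. By H\"older's inequality it is also $\lesssim1$. Thus $\cC_nN_n\lesssim1$.

Suppose that $\cC_nN_n$ does not tend to zero. This sequence is submultiplicative up to a constant, so it is bounded below, and $\cC_nN_n\asymp1$. It follows that $N_{n+l}\asymp N_nN_l$. Hence $N_n\asymp3^{bn}$ and $\cC_n\asymp3^{-bn}$ for some $b\ge0$. In other words, Assumption \ref{ass} holds. Moreover, \eqref{eq:hell} holds with $c$ independent of $n$, and
\[
\mu(B(y,r))\lesssim(r/R_0)^b\qquad\text{for }r\ge r_0 .
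\]

Given $K$, take $n$ large and let $R_1$ be given by Lemma \ref{lem:hell}. The points $y\in Y'$ with $\mu(B(y,R_1))<\varepsilon(R_1/R_0)^b$ are covered by $\lesssim(R_0/R_1)^b$ of their own balls $B(y,R_1)$. So they have $\mu$-measure $\lesssim\varepsilon$. Taking $\varepsilon$ small, independently of $K$, we find a $K$-good ball $B((x_1,y_1),R_1)$ with $\mu(B(y_1,R_1))\gtrsim(R_1/R_0)^b$. Covering $B(y_1,R_1)$ by $\lesssim(R_1/r)^b$ balls of radius $r$ gives
\[
\sup_{y\in B(y_1,R_1)}\mu(B(y,r))\asymp(r/R_0)^b\qquad\text{for }R_1/K\le r\le R_1 .
\]

Define a metric on $\SC$ by
\[
\theta(x,x'):=\sup_{y\in B(y_1,R_1)}\rho\big((x,y),(x',y)\big).
\]
It is quasisymmetric to the Euclidean metric, with the same distortion function as $\rho$. By \eqref{eq:nu}, \eqref{eq:good} and the previous estimate, there is $\gamma>0$ such that
\[
\big(\diam_\theta B(x,r)\big)^p\asymp\sup_{y\in B(y_1,R_1)}\nu\big(B((x,y),r)\big)\asymp\gamma\,r^b\lambda(B(x,r))
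\]
for $x\in B(x_1,R_1)$ and $R_1/K\le r\le R_1$.

Choose a cell in $B(x_1,R_1/2)$ of side comparable to $R_1$. It corresponds to an $n'$-block with $3^{n'}\gtrsim K$, in which $h:=V_n$ is harmonic. Every cell contains a ball of comparable size and is contained in one. So, after multiplying $\theta$ by a constant, \eqref{eq:metric} holds on $\log_3K-O(1)$ levels, with $A$ independent of $K$. For large $K$ this contradicts Proposition \ref{prop:deg}.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $Y$ has a minimal $(Q-a)$-regular weak tangent $T$. Along a subsequence of the same scales, $Z$ has a weak tangent $S\times T$ with $S$ an $a$-regular space. It is minimal by Lemma \ref{lem:prod}. Hence $\Cdim Z\ge Q$, and so $\Cdim Z=Q$.

Conversely, assume that $Q=\Cdim Z$.

\emph{Step 1: the capacity comes from $Y$.} Multiply cutoffs on the two factors and use Lemma \ref{lem:cap}(2). For $R\le1$ and $R/r\asymp3^n$ this gives
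\[
\capa_Q^Z((x,y),R,r)\lesssim\cC_nN_n+(R/r)^a\capa_Q^Y(y,R,r).
\]
By Proposition \ref{prop:horizontal} and Lemma \ref{lem:uniform}, there is $K_0$ with the following property. For every $K''$ there is a ball $B(z_0,R_*)$, $z_0=(x_0,y_0)$, such that
\begin{equation}\label{eq:capY}
\capa_Q^Y(y,R,r)\gtrsim(r/R)^a
\end{equation}
whenever $y\in B(y_0,R_*)$, $R\le R_*$ and $R_*/K''\le r\le R/K_0$.

\emph{Step 2: the measure splits.} Fix a large $K$, and take $K''$ much larger. Put $R_0:=R_*/10$, $r_0:=R_*/K''$ and $M:=\capa_Q^Y(y_0,R_0,r_0)$. The cutoffs for $(y_0,R_0)$ form a convex set that is compact under pointwise convergence, and the sum to be minimized is lower semicontinuous. So an optimal cutoff exists. Let $o_v$, $v\in Y_{r_0}$, be its oscillations. If $o'_v$ are the oscillations of another cutoff, then $\sum((1-t)o_v+to'_v)^Q\ge M$ for $0\le t\le1$. Differentiating at $t=0$ gives
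\begin{equation}\label{eq:first}
\sum_vo_v^{Q-1}o_v'\ge M .
\end{equation}

Put $\lambda(\{v\}):=o_v^Q/M$. Take a cell in $B(x_0,R_0)$ of side comparable to $R_0$, and a maximal $r_0$-separated subset $X'$ of it. Let $\mu$ be the uniform probability measure on $X'$. Then $\sigma:=\mu\otimes\lambda$ lives on $B_0:=B(z_0,4R_0)$. Let $F$ be a cutoff for $(z_0,R_0)$ given by \eqref{eq:F}. Apply \eqref{eq:first} to $F(x,\cdot)$ and sum over $x\in X'$. We find that the left side of \eqref{eq:hell} is $\gtrsim(M\,\#X')^{1/Q}$, which is $\gtrsim1$ by \eqref{eq:capY}.

Lemma \ref{lem:hell} provides a $K$-good ball $B((x_1,y_1),R_1)\subseteq B(z_0,R_*)$ with $R_1\ge Kr_0$. Let $(x,y)$ lie in this ball, and let $4R_1/K\le r\le R_1$. By \eqref{eq:good}, the ball $B(x,r/4)$ meets $X'$. Hence $\mu(B(x,r))\asymp(r/R_0)^a$. So, for some $\gamma>0$,
\begin{equation}\label{eq:split}
\nu\big(B((x,y),r)\big)\asymp\gamma\,r^a\lambda(B(y,r)).
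\end{equation}

\emph{Step 3: covering numbers.} Let $y\in B(y_1,R_1)$ and $4R_1/K\le r\le R\le R_1$. The ball $B(x_1,R)\subseteq\SC$ contains a segment of length $\asymp R$. Cut it into pieces of length $\asymp r$, and apply the triangle inequality for $\rho$ in $\SC\times\{y\}$, as in rigidity arguments for fibred spaces \cite{LX}. By \eqref{eq:nu} and \eqref{eq:split},
\[
\big(R^a\lambda(B(y,R))\big)^{1/Q}\lesssim\frac Rr\big(r^a\lambda(B(y,r))\big)^{1/Q}.
\]
That is, $\lambda(B(y,r))\gtrsim(r/R)^{Q-a}\lambda(B(y,R))$. Now restrict to $y\in B(y_1,R_1/2)$ and $8R_1/K\le r\le R\le R_1/10$. A packing argument shows that every $r$-separated subset of $B(y,R)$ has $\lesssim(R/r)^{Q-a}$ points.

In the other direction, test \eqref{eq:capY} with a $(1/R)$-Lipschitz cutoff. For $R/r\ge K_0$ this gives
\[
\#\big(Y_r\cap B(y,4R)\big)\gtrsim(R/r)^{Q-a}.
\]
This number is also $\gtrsim R/r$. Indeed, an empty annulus of width $4r$ between the radii $R$ and $2R$ would make the capacity zero. Since $K$ is arbitrary, the upper bound forces $Q-a\ge1$.

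\emph{Step 4: the tangent.} Divide the metric of $Y$ by $R_1/\sqrt K$, take $y_1$ as the base point, and let $K\to\infty$. A subsequence converges to a weak tangent $(T,y_\infty)$. By Step 3, for all $0<r\le R<\infty$, the number of balls of radius $r$ needed to cover a ball of radius $R$ in $T$ is $\asymp(R/r)^{Q-a}$. Multiply the counting measure of $T_r$ by $r^{Q-a}$ and take a weak limit as $r\to0$. The limit measure shows that $T$ is $(Q-a)$-regular.

Let $\SC_\infty:=\bigcup_k3^k\SC$, which is a weak tangent of $\SC$. We claim that the $Q$-regular space $\SC_\infty\times T$ is minimal. Otherwise it has a quasisymmetric $Q_1$-regular metric with $Q_1<Q$. For this metric, take $F$ as in \eqref{eq:F}, equal to $1$ within distance $1.2$ of $(0,y_\infty)$ and to $0$ beyond distance $1.8$. Then $\sum_z(\osc_{B(z,4r)}F)^{Q_1}\lesssim1$, where $z$ runs over the maximal $r$-separated set. The oscillations tend to zero uniformly as $r\to0$, so the sum with exponent $Q$ tends to zero. Hence, for a suitable $x=x(r)\in B(0,1)$,
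\[
\sum_{v\in T_r}\big(\osc_{B(v,4r)}F(x,\cdot)\big)^Q=o(r^a).
\]
Fix a small $r$, and compose $F(x,\cdot)$ with a Gromov--Hausdorff approximation whose error is much smaller than $r$. For large $K$ we obtain a cutoff on $Y$ that violates \eqref{eq:capY}. This proves the claim.

Since $\Cdim\SC_\infty\le\Cdim\SC<a$, Lemma \ref{lem:prod} shows that $T$ is minimal.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
If $Y$ is minimal, then so is $\SC\times Y$, by Lemma \ref{lem:prod}. If $\SC\times Y$ attains its conformal dimension, then $Y$ has a minimal weak tangent $T$. It has the same dimension as $Y$, and $\Cdim Y\ge\Cdim T$. So $Y$ is minimal.
\end{proof}

\subsection{Concluding remarks}
One might expect Corollary \ref{cor:main} to hold with any geodesic, self-similar, non-minimal space in place of $\SC$. This is false.

\begin{proposition}\label{prop:gasket}
Let $\mathbb G$ be the Sierpi\'nski gasket, and let $b:=\log_2(5/3)$. Let $Y=\{0,1\}^{\mathbb N}$ with the ultrametric $d_Y=2^{-j/b}$, where $j$ is the length of the common prefix. Then $Y$ is $b$-regular and not minimal, but $\mathbb G\times Y$ attains its conformal dimension, which is $2$.
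\end{proposition}

\begin{proof}
The space $Y$ is not minimal because $b<1$. By Kigami \cite{Ki} (see also \cite[Theorem 6.33]{KM}), there are a metric $\theta$ on $\mathbb G$, quasisymmetric to the Euclidean metric, and a measure $\Lambda$ such that $w(x,r):=\diam_\theta B(x,r)$ satisfies $w(x,r)^2\asymp r^b\Lambda(B(x,r))$ for $0<r\le1$. Put $w(x,0):=0$ and
\[
\rho\big((x,y),(x',y')\big):=\inf_{u\in\mathbb G}\big\{\theta(x,u)+w(u,d_Y(y,y'))+\theta(u,x')\big\}.
\]
The triangle inequality holds because $d_Y$ is an ultrametric: of two consecutive steps, use the point $u$ of the one that moves further in $Y$. Quasisymmetry gives $\theta(x,u)+w(u,r)\gtrsim w(x,r)$. Therefore $\rho(z,z')\asymp w(x,d(z,z'))$ for $z=(x,y)$, where $d$ is the product metric. So $\rho$ is quasisymmetric to $d$, and the measure $\Lambda\otimes\mathcal H^b$ shows that it is $2$-regular.

Suppose that some quasisymmetric metric is $Q_1$-regular with $Q_1<2$. Slice a Lipschitz function as in Step 4 above. We get functions on $\mathbb G$, equal to $0$ and $1$ at two corners, whose quadratic energy on the level-$n$ gasket graph is $o(2^{-bn})$. This is impossible, because the effective conductance between two corners is a constant times $(3/5)^n=2^{-bn}$.
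\end{proof}

\begin{remark}
Planarity is used throughout Sections \ref{sec:net}--\ref{sec:deg}. We do not know whether Theorem \ref{thm:main} holds with the Menger sponge in place of $\SC$. Taking $Y$ to be a point, this would include non-attainment for the sponge itself.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AH} W. Allegretto and Y. X. Huang, \emph{A Picone's identity for the $p$-Laplacian and applications}, Nonlinear Anal. 32 (1998).

\bibitem{AEB} R. Anttila and S. Eriksson-Bique, \emph{Cartesian products of Sierpi\'nski carpets do not attain their conformal dimension}, arXiv:2604.19600.

\bibitem{BK} M. Bonk and B. Kleiner, \emph{Conformal dimension and Gromov hyperbolic groups with 2-sphere boundary}, Geom. Topol. 9 (2005).

\bibitem{BP} M. Bourdon and H. Pajot, \emph{Cohomologie $\ell_p$ et espaces de Besov}, J. Reine Angew. Math. 558 (2003).

\bibitem{CP} M. Carrasco Piaggio, \emph{On the conformal gauge of a compact metric space}, Ann. Sci. \'Ec. Norm. Sup\'er. 46 (2013).

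\bibitem{Ch} A. Chen, \emph{Walk dimension and vanishing curve modulus in metric measure spaces}, arXiv:2606.27869.

\bibitem{CJQ} H. Chen, H. Jiao and H. Qiu, \emph{Non-attainment of the Ahlfors regular conformal dimension of the Sierpi\'nski carpet}, arXiv:2612.23835.

\bibitem{DEB} G. C. David and S. Eriksson-Bique, \emph{Infinitesimal splitting for spaces with thick curve families and Euclidean embeddings}, arXiv:2006.10668.

\bibitem{He} J. Heinonen, \emph{Lectures on analysis on metric spaces}, Springer, 2001.

\bibitem{HK} T. Hyt\"onen and A. Kairema, \emph{Systems of dyadic cubes in a doubling metric space}, Colloq. Math. 126 (2012).

\bibitem{KM} N. Kajino and M. Murugan, \emph{On the conformal walk dimension: quasisymmetric uniformization for symmetric diffusions}, Invent. Math. 231 (2023).

\bibitem{KL} S. Keith and T. Laakso, \emph{Conformal Assouad dimension and modulus}, Geom. Funct. Anal. 14 (2004).

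\bibitem{Ki} J. Kigami, \emph{Measurable Riemannian geometry on the Sierpinski gasket: the Kusuoka measure and the Gaussian heat kernel estimate}, Math. Ann. 340 (2008).

\bibitem{Kw} J. Kwapisz, \emph{Conformal dimension via $p$-resistance: Sierpi\'nski carpet}, Ann. Acad. Sci. Fenn. Math. 45 (2020).

\bibitem{LX} E. Le Donne and X. Xie, \emph{Rigidity of fiber-preserving quasisymmetric maps}, Rev. Mat. Iberoam. 32 (2016).

\bibitem{MT} J. M. Mackay and J. T. Tyson, \emph{Conformal dimension: theory and application}, Amer. Math. Soc., 2010.

\bibitem{Pa} P. Pansu, \emph{Dimension conforme et sph\`ere \`a l'infini des vari\'et\'es \`a courbure n\'egative}, Ann. Acad. Sci. Fenn. Ser. A I Math. 14 (1989).

\bibitem{WWZ} Q. Wang, Y. Wen and Y. Zhou, \emph{The standard Sierpi\'nski carpet does not attain its Ahlfors regular conformal dimension}, arXiv:2612.40563.

\end{thebibliography}

\end{document}
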